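\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\II}{\mathrm{II}_1}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\paren}[1]{\left(#1\right)}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{An amenability criterion for lifting independence.}
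\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two subalgebras of a tracial von Neumann algebra are $n$-independent when their alternating centred moments of length at most $2n$ vanish.
Davis recently proved that separable hyperfinite $n$-independent subalgebras of an ultraproduct of $\II$ factors lift to $n$-independent subalgebras of the coordinates.
We prove the converse: in any such ultraproduct and for any finite $n$, two non-trivial separable Connes embeddable algebras have this lifting property only if both are amenable.
In particular, the general lifting problem for orthogonality has a negative answer whatever the coordinates are.
We also show that freeness always lifts only for a pair of two-dimensional algebras, and that a free pair need not even have an orthogonal lift.
\end{abstract}

\maketitle

\section{Introduction.}
Orthogonal pairs of subalgebras of a finite von Neumann algebra were introduced by Popa in \cite{Pop83}.
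Orthogonality is the first of a sequence of conditions, known as $n$-independence, which ask that alternating centred moments vanish up to a given length and which together amount to freeness; see \cite{Pop14}.
Such conditions are often easy to arrange in an ultraproduct, and one would like to know when they can be made to hold exactly in each coordinate.
Chifan, Ioana, and Kunnawalkam Elayavalli \cite{CIK23} lifted orthogonality for a pair of unitaries of orders two and three, as a step in distinguishing factors without property Gamma up to elementary equivalence.
Houdayer and Ioana \cite{HI24} then obtained orthogonal lifts of separable abelian subalgebras which are $2$-independent, and asked whether orthogonality would be enough.

More recently, Davis \cite{Dav26} and, independently, Patchell and Shiner (see the account in \cite{Dav26}) showed that $2n$-independent separable abelian subalgebras have $n$-independent lifts.
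When the coordinates are $\II$ factors, Davis removed the loss of order and allowed the subalgebras to be hyperfinite.
As he points out, this settles the separable hyperfinite case of the lifting problem for orthogonality, which Patchell and Shiner had noted as open in general.
His argument corrects finite-dimensional approximations to the two subalgebras, and so gives no information when these are unavailable.

This note shows that hyperfiniteness is exactly the right hypothesis.
Fix any ultraproduct of $\II$ factors, and let $A$ and $B$ be separable Connes embeddable algebras other than $\C$.
For every finite $n$, we prove that all $n$-independent copies of $A$ and $B$ lift if and only if both algebras are amenable (Theorem~\ref{thm:main}).
For freeness the corresponding condition is that both be two-dimensional (Theorem~\ref{thm:free}).
Consequently free Haar unitaries may fail to have free representatives in an ultrapower of any $\II$ factor; for the hyperfinite factor, which contains no free Haar unitaries at all, this was observed in \cite{Dav26} following \cite{BCHLP}.
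Nor can the general problem be repaired by accepting a loss of order: every ultraproduct of $\II$ factors contains a separable free pair with no orthogonal lift (Theorem~\ref{thm:expander}).

The obstruction is that an ultraproduct of subalgebras which contains a non-amenable algebra can be forced to contain more.
To exhibit it, we place side by side two matrix models which converge at very different speeds, and show that the projection separating them is caught.
The idea of detecting amenability by comparing two matrix models is due to Jung \cite{Jun07}.
Atkinson and Kunnawalkam Elayavalli \cite{AK21} extended his theorem from unitary conjugacy to conjugacy by unital completely positive maps, and our Lemma~\ref{lem:speeds} is a quantitative relative of their result.

Three sections follow.
Section~\ref{sec:prelim} fixes notation and states the results we borrow.
Section~\ref{sec:amen} constructs the obstruction and proves the characterisation for finite $n$.
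Section~\ref{sec:free} treats free pairs.

\section{Preliminaries.}
\label{sec:prelim}
A \emph{tracial von Neumann algebra} is a von Neumann algebra with a specified faithful normal tracial state, always denoted $\tau$; in particular $\tau$ is the normalised trace on the matrix algebra $\M_d$.
Subalgebras are unital von Neumann subalgebras, embeddings are unital and trace-preserving, and a \emph{copy} of an algebra is its image under an embedding.
Separability refers to the norm $\norm{x}_2=\tau(x^*x)^{1/2}$.
We write $E_C$ for the trace-preserving conditional expectation onto a subalgebra $C$, and $R$ for the hyperfinite $\II$ factor.

For $n\in\N\cup\set{\infty}$, two subalgebras $A$ and $B$ are \emph{$n$-independent} if
$$\tau(a_1b_1\cdots a_rb_r)=0$$
for all integers $1\leq r\leq n$ and all $a_i\in A$, $b_i\in B$ of trace zero.
The condition is symmetric in $A$ and $B$.
For $n=1$ it is \emph{orthogonality}, that is, $\tau(ab)=\tau(a)\tau(b)$ for all $a\in A$ and $b\in B$; for $n=\infty$ it is freeness.

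\begin{exam}
\label{ex:two}
If $A$ and $B$ are $2$-independent, $a\in A$, and $b\in B$ has trace zero, then centring $a$ and using orthogonality gives
$$\tau(abab^*)=\tau(a)^2\norm{b}_2^2.$$
Thus the two factors of a tensor product of non-trivial algebras are orthogonal, but are not $2$-independent.
\end{exam}

Throughout, $\omega$ is a free ultrafilter on $\N$, $(N_k)_{k\in\N}$ is an arbitrary sequence of $\II$ factors, and $\cN=\prod_\omega N_k$ is their tracial ultraproduct.
The element represented by a bounded sequence $(x_k)$ is written $(x_k)_\omega$.
A subalgebra of $\cN$ is \emph{internal} if it has the form $\cC=\prod_\omega C_k$ for subalgebras $C_k\subseteq N_k$; in that case $E_{\cC}((x_k)_\omega)=(E_{C_k}(x_k))_\omega$.

\begin{defn}
An \emph{$n$-lift} of a pair of subalgebras $A,B\subseteq\cN$ is a sequence of $n$-independent pairs $C_k,D_k\subseteq N_k$ such that $A\subseteq\prod_\omega C_k$ and $B\subseteq\prod_\omega D_k$.
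\end{defn}

Elements of trace zero have representatives of trace zero, so $\prod_\omega C_k$ and $\prod_\omega D_k$ are then $n$-independent.
To rule out an $n$-lift, it is therefore enough to show that no internal subalgebra containing $A$ is $n$-independent from $B$.

By Connes' theorem \cite{Con76}, a separable tracial von Neumann algebra is amenable if and only if it is generated by an increasing sequence of finite-dimensional subalgebras.
Such an algebra embeds in every $\II$ factor, and it is standard that any two of its embeddings in $\cN$ are unitarily conjugate.
The positive result on lifting is the following.

\begin{thm}[Davis \cite{Dav26}]
\label{thm:davis}
For $n\in\N$, every pair of separable amenable $n$-independent subalgebras of $\cN$ has an $n$-lift.
\end{thm}

We will recognise non-amenability through Haagerup's form of a criterion of Connes.
Below, a bar denotes the conjugate operator, and tensor products of operators carry the minimal norm.

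\begin{thm}[{\cite[Lemmas 2.2 and 2.4]{Haa85}}]
\label{thm:haagerup}
If a tracial von Neumann algebra $A$ is not amenable, there are a non-zero central projection $z\in A$ and unitaries $u_1,\ldots,u_m\in A$ such that the elements $a_i=zu_i$ satisfy
$$\norm{\sum_{i=1}^m a_i\otimes\overline{a_i}}<m.$$
Moreover, any two $m$-tuples of bounded operators on Hilbert spaces satisfy
$$\norm{\sum_i x_i\otimes\overline{y_i}}^2\leq\norm{\sum_i x_i\otimes\overline{x_i}}\,\norm{\sum_i y_i\otimes\overline{y_i}}.$$
\end{thm}

A separable tracial von Neumann algebra $P$ is \emph{(Connes) embeddable} if it embeds in $R^\omega$.
Let $P_0$ be a countable weakly dense unital $*$-subalgebra of $P$ over $\Q(i)$.
A \emph{matrix model} for $P$ is a sequence of maps $\sigma_k:P_0\to\M_{d_k}$ with $\norm{\sigma_k(x)}\leq\norm{x}$ which, as $k\to\infty$, are asymptotically trace-preserving, and are asymptotically unital $*$-homomorphisms pointwise in $\norm{\cdot}_2$.
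The map $x\mapsto(\sigma_k(x))_\omega$ then extends to an embedding of $P$ in $\prod_\omega\M_{d_k}$.
An algebra is embeddable precisely when it has a matrix model.
We may take $P_0$ to contain any given countable set, and we may assume that a given projection is sent to projections.

If $d_k\to\infty$, every embeddable algebra has a model with exactly these dimensions: repeat the terms of a given model slowly enough, take block diagonal copies, and fill the remaining corner with zeros.
Voiculescu's asymptotic freeness theorem \cite{Voi98} shows that, for any separable subalgebra of $\prod_\omega\M_{d_k}$, this ultraproduct contains a Haar unitary free from it.
Hence any two separable subalgebras of $\prod_\omega\M_{d_k}$ become free after one of them is conjugated by a suitable unitary.
In particular, the tracial free product of two embeddable algebras is embeddable.

\section{Amenability: a condition equivalent to lifting.}
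\label{sec:amen}

\subsection{Two matrix models at different speeds.}
\label{ssec:speeds}
In this subsection $P$ is a separable embeddable algebra and $A\subseteq P$ is a non-amenable subalgebra.
Take $z,a_1,\ldots,a_m\in A$ from Theorem~\ref{thm:haagerup}, so that $a_i^*a_i=a_ia_i^*=z$ and $za_iz=a_i$.
The two parts of that theorem provide $0\leq c<1$ such that
\begin{equation}
\label{eq:gap}
\norm{\frac1m\sum_{i=1}^m a_i\otimes\overline{v_i}}\leq c
\qquad\text{for every $d$ and all contractions }v_1,\ldots,v_m\in\M_d.
\end{equation}
Fix a matrix model $\sigma_k:P_0\to\M_{d_k}$, with $z,a_1,\ldots,a_m\in P_0$ and each $\sigma_k(z)$ a projection.

\begin{lem}
\label{lem:speeds}
There are integers $j(k)\geq k$ such that, writing $\sigma_k'=\sigma_{j(k)}$ and $d_k'=d_{j(k)}$, every completely positive contraction $\Phi:\M_{d_k}\to\M_{d_k'}$ satisfies
$$\frac1m\sum_{i=1}^m\re\tau\paren{\sigma_k'(a_i)^*\,\Phi(\sigma_k(a_i))}\leq c\,\tau(\Phi(1))+\frac1k.$$
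\end{lem}

\begin{proof}
Fix $k$ and put $d=d_k$.
Consider the self-adjoint contractions
$$T_j=\frac1m\re\sum_{i=1}^m\sigma_j(a_i)\otimes\overline{\sigma_k(a_i)}\in\M_{d_j}\otimes\M_d.$$
As $j\to\infty$, the moments of $T_j$ converge to those of $\frac1m\re\sum_i a_i\otimes\overline{\sigma_k(a_i)}$, which has norm at most $c$ by \eqref{eq:gap}.
It follows that $\tau((T_j-c)_+)\to0$, where the subscript denotes the positive part.
Choose $j(k)\geq k$ so that $T=T_{j(k)}$ satisfies
$$\tau\paren{(T-c)_+}\leq\frac1{kd^2}.$$

Given $\Phi$, let $K=\sum_{r,s}\Phi(e_{rs})\otimes e_{rs}$ be its Choi matrix, where the $e_{rs}$ are the matrix units of $\M_d$.
Since $\sum_{r,s}e_{rs}\otimes e_{rs}$ is $d$ times a projection, we have $0\leq K\leq d$.
For $v\in\M_d$ and $w\in\M_{d_k'}$,
$$d\,\tau\paren{K(w\otimes\overline v)^*}=\sum_{r,s}v_{rs}\,\tau\paren{\Phi(e_{rs})w^*}=\tau\paren{w^*\Phi(v)}.$$
Thus the left side of the desired inequality is $d\,\tau(KT)$, while $d\,\tau(K)=\tau(\Phi(1))$.
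From $T\leq c+(T-c)_+$ we obtain
\[d\,\tau(KT)\leq c\,\tau(\Phi(1))+d^2\,\tau\paren{(T-c)_+}\leq c\,\tau(\Phi(1))+\frac1k.\qedhere\]
\end{proof}

Note that $(\sigma_k')$ is again a matrix model for $P$.
We now place the two models in complementary corners of $N_k$.
Suppose that
$$\iota_k:\M_{d_k}\to N_k\qquad\text{and}\qquad\iota_k':\M_{d_k'}\to N_k$$
are non-zero $*$-homomorphisms whose support projections $p_k=\iota_k(1)$ and $p_k'=\iota_k'(1)$ sum to $1$.
By uniqueness of the trace on a matrix algebra, $\tau\circ\iota_k=\tau(p_k)\tau$ and $\tau\circ\iota_k'=\tau(p_k')\tau$.
The formula
\begin{equation}
\label{eq:pi}
\pi(x)=\paren{\iota_k(\sigma_k(x))+\iota_k'(\sigma_k'(x))}_\omega,\qquad x\in P_0,
\end{equation}
therefore determines an embedding $\pi:P\to\cN$.
The projection $p=(p_k)_\omega$ commutes with $\pi(P)$, and
\begin{equation}
\label{eq:ptrace}
\tau(p\,\pi(x))=\tau(p)\tau(x)\qquad\text{for all }x\in P.
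\end{equation}

\begin{prop}
\label{prop:caught}
Every internal subalgebra of $\cN$ which contains $\pi(A)$ also contains $\pi(z)p$.
\end{prop}

\begin{proof}
Let $\cC=\prod_\omega C_k$ contain $\pi(A)$, and write $f=\pi(z)p$ and $f'=\pi(z)(1-p)$.
Put $g_k=\sigma_k(z)$ and $g_k'=\sigma_k'(z)$.
Let $\Theta_k:N_k\to\M_{d_k'}$ be the map obtained by compressing to $p_k'N_kp_k'$, applying the conditional expectation onto $\iota_k'(\M_{d_k'})$, and then applying $(\iota_k')^{-1}$.
The map
$$\Phi_k(x)=g_k'\,\Theta_k\paren{E_{C_k}\paren{\iota_k(g_kxg_k)}}\,g_k'$$
is a composition of completely positive contractions, and for $x\in\M_{d_k}$ and $y\in\M_{d_k'}$ it satisfies
$$\tau(p_k')\,\tau\paren{y^*\Phi_k(x)}=\tau\paren{\iota_k'(g_k'yg_k')^*\,E_{C_k}\paren{\iota_k(g_kxg_k)}}.$$
Apply Lemma~\ref{lem:speeds} to $\Phi_k$, multiply by $\tau(p_k')$, and take the limit along $\omega$.
Since $za_iz=a_i$, the result is
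$$\frac1m\sum_{i=1}^m\re\tau\paren{(1-p)\pi(a_i)^*E_{\cC}\paren{\pi(a_i)p}}\leq c\,\tau\paren{f'E_{\cC}(f)}.$$
Now $\pi(a_i)$ and $\pi(z)$ lie in $\cC$, so they may be moved through $E_{\cC}$.
As $a_i^*a_i=z$, every summand on the left equals
$$\tau\paren{(1-p)\pi(z)E_{\cC}(p)}=\tau\paren{f'E_{\cC}(f)}.$$
This number is non-negative and $c<1$, so it is zero.
Using $f+f'=\pi(z)\in\cC$, we find
$$\norm{E_{\cC}(f)}_2^2=\tau\paren{fE_{\cC}(f)}=\tau\paren{\pi(z)E_{\cC}(f)}=\tau(f)=\norm{f}_2^2.$$
Hence $f=E_{\cC}(f)\in\cC$.
\end{proof}

\subsection{The characterisation.}
It remains to position the second algebra so that it is independent from $\pi(A)$, but not from the extra projection.
Different positions are needed at order one and at higher orders.

\begin{lem}
\label{lem:one}
Let $A$ and $B$ be separable and embeddable, with $A$ non-amenable and $B\neq\C$.
Then $\cN$ contains orthogonal copies of $A$ and $B$ which have no $1$-lift.
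\end{lem}

\begin{proof}
We use Subsection~\ref{ssec:speeds} with $P=A$.
Pick a projection $q\in B$ other than $0$ and $1$, and a matrix model $\beta_k:B_0\to\M_{l_k}$ for which $q_k=\beta_k(q)$ is a projection.
After discarding finitely many terms of this model, we may assume $q_k\neq0,1$ for all $k$.
Choose a unital copy of $\M_{l_k}\otimes\M_{d_k}\otimes\M_{d_k'}$ in $N_k$, and set
$$\iota_k(x)=q_k\otimes x\otimes1,\qquad\iota_k'(y)=(1-q_k)\otimes1\otimes y.$$
Let $\pi:A\to\cN$ be given by \eqref{eq:pi}, and let $\beta:B\to\cN$ be the embedding determined by $b\mapsto(\beta_k(b)\otimes1\otimes1)_\omega$.
Then $p=\beta(q)$.
For $a$ and $b$ in the domains of the models, and so by continuity for all $a\in A$ and $b\in B$,
$$\tau(\pi(a)\beta(b))=\tau(a)\tau(qb)+\tau(a)\tau((1-q)b)=\tau(a)\tau(b).$$
Thus $\pi(A)$ and $\beta(B)$ are orthogonal.

By Proposition~\ref{prop:caught}, any internal subalgebra containing $\pi(A)$ contains $f=\pi(z)\beta(q)$.
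It cannot be orthogonal to $\beta(B)$, because
\[\tau\paren{f\beta(1-q)}=0\qquad\text{while}\qquad\tau(f)\tau(1-q)=\tau(z)\tau(q)\tau(1-q)>0.\qedhere\]
\end{proof}

\begin{lem}
\label{lem:two}
Let $A$ and $B$ be separable and embeddable, with $A$ non-amenable and $B\neq\C$.
Then $\cN$ contains free copies of $A$ and $B$ which have no $2$-lift.
\end{lem}

\begin{proof}
This time we use Subsection~\ref{ssec:speeds} with $P=A*B$.
Choose $\iota_k$ and $\iota_k'$ with $\tau(p_k)=\frac12$, which is possible since $N_k$ is a $\II$ factor.
We identify $P$ with its image under the embedding \eqref{eq:pi}, so that $A$ and $B$ are free subalgebras of $\cN$.

Put $s=\tau(z)/2=\tau(zp)>0$.
By Proposition~\ref{prop:caught}, any internal subalgebra containing $A$ contains the element
$$x=zp-s=p(z-s)-(1-p)s,$$
which has trace zero.
Let $b\in B$ be non-zero with $\tau(b)=0$.
Since $p$ commutes with $P$, equation \eqref{eq:ptrace} and Example~\ref{ex:two} give
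$$\tau(xbxb^*)=\frac12\tau\paren{(z-s)b(z-s)b^*}+\frac12s^2\norm{b}_2^2=s^2\norm{b}_2^2\neq0.$$
So no internal subalgebra containing $A$ is $2$-independent from $B$.
\end{proof}

\begin{thm}
\label{thm:main}
Let $\cN$ be an ultraproduct of $\II$ factors, let $n\in\N$, and let $A$ and $B$ be separable embeddable tracial von Neumann algebras, neither equal to $\C$.
Then every $n$-independent pair of copies of $A$ and $B$ in $\cN$ has an $n$-lift if and only if $A$ and $B$ are both amenable.
\end{thm}

\begin{proof}
If both are amenable, apply Theorem~\ref{thm:davis}.
Otherwise we may assume by symmetry that $A$ is not amenable.
For $n=1$, Lemma~\ref{lem:one} gives a pair with no lift.
For $n\geq2$, the pair from Lemma~\ref{lem:two} is $n$-independent, and it has no $n$-lift because an $n$-lift is in particular a $2$-lift.
\end{proof}

\section{Lifting free pairs.}
\label{sec:free}
There are two further things one might ask of a free pair: that it lift to free coordinates, or merely that it lift to orthogonal ones.
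We take these in turn.

\subsection{Free lifts.}
For free lifts it is the amenability of $A*B$ which matters.
The argument rests on the principle that a matrix model for a non-amenable algebra cannot come from completely positive maps; Gangbo, Jekel, Nam, and Shlyakhtenko \cite{GJNS22} used the same principle to separate the weak-$*$ and Wasserstein topologies on non-commutative laws.
We begin with a standard lifting lemma, and include its proof since we need the trace to be preserved exactly.
Recall that a trace-preserving unital completely positive map is normal and contracts $\norm{\cdot}_2$.

\begin{lem}
\label{lem:ucp}
Let $A$ be a separable amenable subalgebra of $\prod_\omega C_k$, where the $C_k$ are tracial von Neumann algebras.
Then there are trace-preserving unital completely positive maps $\phi_k:A\to C_k$ with $(\phi_k(a))_\omega=a$ for all $a\in A$.
\end{lem}

\begin{proof}
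Suppose first that $A$ is finite-dimensional.
The Choi--Effros theorem \cite{CE76} gives completely positive contractions $\psi_k:A\to C_k$ with $(\psi_k(a))_\omega=a$.
Let $t_k$ be the largest $t\in[0,1-\frac1k]$ for which $\tau-t\,\tau\circ\psi_k$ is a positive functional on $A$.
Since $\tau$ is faithful and $\tau\circ\psi_k\to\tau$ along $\omega$, we have $\lim_\omega t_k=1$.
Put $\lambda_k=\tau-t_k\,\tau\circ\psi_k$ and $h_k=1-t_k\psi_k(1)$, so that $h_k\geq0$ and $\lambda_k(1)=\tau(h_k)>0$.
Then
$$\phi_k(a)=t_k\psi_k(a)+\frac{\lambda_k(a)}{\lambda_k(1)}\,h_k$$
is unital, completely positive, and trace-preserving.
The last term has $2$-norm at most $\norm{a}\norm{h_k}_2$, which tends to zero along $\omega$.

In general, let $A_1\subseteq A_2\subseteq\cdots$ be finite-dimensional subalgebras generating $A$.
Repeating terms if necessary, choose $x_i\in A_i$ forming a $\norm{\cdot}_2$-dense sequence in $A$, and fix representatives $x_i=(x_{i,k})_\omega$.
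Let $\phi_k^{(j)}$ be the maps just constructed for $A_j$.
Let $r(k)$ be the largest $j\leq k$ such that $\Vert\phi_k^{(j)}(x_i)-x_{i,k}\Vert_2\leq1/j$ for all $i\leq j$, with $r(k)=1$ if there is none.
For each fixed $j$ this condition holds on a set of $k$ belonging to $\omega$, so $\lim_\omega r(k)=\infty$.
The maps $\phi_k=\phi_k^{(r(k))}\circ E_{A_{r(k)}}$ therefore satisfy $(\phi_k(x_i))_\omega=x_i$ for every $i$.
They contract $\norm{\cdot}_2$, so the same holds on all of $A$.
\end{proof}

\begin{lem}
\label{lem:freelift}
Let $Q_k\subseteq N_k$ be matrix subalgebras, and let $A,B\subseteq\prod_\omega Q_k$ be free, separable, and amenable.
If the pair has an $\infty$-lift in $\cN$, then $A*B$ is amenable.
\end{lem}

\begin{proof}
Identify $P=A*B$ with the algebra generated by $A$ and $B$.
Let $C_k,D_k\subseteq N_k$ be an $\infty$-lift, and take $\phi_k:A\to C_k$ and $\psi_k:B\to D_k$ from Lemma~\ref{lem:ucp}.
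Trace-preserving unital completely positive maps have a free product of the same kind, which acts letter by letter on alternating products of elements of trace zero \cite{BD01}.
As $C_k$ and $D_k$ are free, they generate a copy of $C_k*D_k$ in $N_k$, and we may define
$$\theta_k=E_{Q_k}\circ(\phi_k*\psi_k):P\to Q_k.$$
Because $P\subseteq\prod_\omega Q_k$, we have $(\theta_k(x))_\omega=x$ when $x=1$ or $x$ is an alternating product of elements of trace zero.
These span a dense subspace and each $\theta_k$ contracts $\norm{\cdot}_2$, so the identity holds for all $x\in P$.

The functional $x\otimes\overline y\mapsto\tau(xy^*)$ is a state on $Q_k\otimes\overline{Q_k}$.
Composing it with $\theta_k\otimes\overline{\theta_k}$ and taking the limit along $\omega$, we obtain a state $\Omega$ on $P\otimes_{\min}\overline P$ with $\Omega(x\otimes\overline y)=\tau(xy^*)$.
Let $z\in P$ be a non-zero central projection and let $u_1,\ldots,u_m\in P$ be unitaries.
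The restriction of $\Omega$ to the corner cut out by $z\otimes\overline z$ has norm $\tau(z)$, whence
$$m\,\tau(z)=\Omega\paren{\sum_{i=1}^m zu_i\otimes\overline{zu_i}}\leq\tau(z)\norm{\sum_{i=1}^m zu_i\otimes\overline{zu_i}}.$$
By Theorem~\ref{thm:haagerup}, $P$ is amenable.
\end{proof}

\begin{thm}
\label{thm:free}
Let $\cN$ be an ultraproduct of $\II$ factors, and let $A$ and $B$ be separable embeddable tracial von Neumann algebras, neither equal to $\C$.
Then every free pair of copies of $A$ and $B$ in $\cN$ has an $\infty$-lift if and only if $\dim A=\dim B=2$.
\end{thm}

\begin{proof}
Suppose every free pair of copies has an $\infty$-lift.
By Lemma~\ref{lem:two}, both algebras are amenable.
Embed $A*B$ in $\cN$ through a matrix model; Lemma~\ref{lem:freelift} then shows that $A*B$ is amenable.
But the free product of two separable hyperfinite algebras, of dimensions at least two and three respectively, has an interpolated free group factor as a direct summand \cite{Dyk93}, and so is not amenable.
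Hence both dimensions equal two.

Conversely, if both dimensions equal two, then $A*B$ is generated by two projections, so it is of type I and amenable.
Choose embeddings $\gamma_k:A*B\to N_k$.
Any free pair of copies gives an embedding of $A*B$ in $\cN$, which is conjugate to $x\mapsto(\gamma_k(x))_\omega$ by a unitary $(w_k)_\omega$, where each $w_k$ may be taken unitary.
The algebras $w_k\gamma_k(A)w_k^*$ and $w_k\gamma_k(B)w_k^*$ form an $\infty$-lift.
\end{proof}

Taking $A=B=L(\Z)$ answers, for every factor, the stronger of the two readings of Problem~31 on Kunnawalkam Elayavalli's list which are discussed in \cite{Dav26}.

\begin{cor}
For every $\II$ factor $N$ there are free Haar unitaries $u,v\in N^\omega$ which have no unitary representatives $u=(u_k)_\omega$, $v=(v_k)_\omega$ with $u_k$ and $v_k$ $*$-free for every $k$.
\end{cor}

\subsection{Orthogonal lifts.}
The theorem of Houdayer and Ioana produces an orthogonal lift from a stronger independence assumption, and Theorem~\ref{thm:main} does not by itself exclude such a statement for general subalgebras.
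We exclude it by finding a copy of $L(\F_2)$ which forces an internal subalgebra to contain an entire matrix ultraproduct.
The argument is a familiar one from the theory of property (T) for von Neumann algebras \cite{CJ85}, with expansion playing the role of property (T).

Let $\Gamma\leq SL_2(\Z)$ be generated by
$$g_1=\begin{pmatrix}1&2\\0&1\end{pmatrix}\qquad\text{and}\qquad g_2=\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$
This group is free on $g_1,g_2$, has finite index, and maps onto $G_\ell=SL_2(\Z/\ell\Z)$ for every odd prime $\ell$.
By Selberg's theorem the corresponding Cayley graphs are expanders; see \cite[Chapter 4]{Lub94}.
Equivalently, there is a constant $\kappa$, independent of $\ell$, such that for every unitary representation of $G_\ell$ and every vector $\xi$ there is an invariant vector $\xi_0$ with
\begin{equation}
\label{eq:selberg}
\norm{\xi-\xi_0}\leq\kappa\max_{i=1,2}\norm{g_i\xi-\xi}.
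\end{equation}
Let $\rho_\ell:G_\ell\to\M_\ell$ be the representation on the functions of sum zero on the projective line over $\Z/\ell\Z$.
The action on the projective line is doubly transitive, so $\rho_\ell$ is irreducible and $\rho_\ell(G_\ell)$ spans $\M_\ell$.

\begin{lem}
\label{lem:expander}
Suppose $\M_\ell$ and $C$ are subalgebras of a tracial von Neumann algebra $N$.
Then every unitary $w\in\M_\ell$ satisfies
$$\norm{w-E_C(w)}_2\leq2\kappa\max_{i=1,2}\norm{\rho_\ell(g_i)-E_C(\rho_\ell(g_i))}_2.$$
\end{lem}

\begin{proof}
Let $\langle N,e_C\rangle$ be the basic construction, with its semifinite trace $\Tr(xe_Cy)=\tau(xy)$.
For any unitary $u\in N$,
\begin{equation}
\label{eq:jones}
\norm{ue_Cu^*-e_C}_{2,\Tr}^2=2-2\norm{E_C(u)}_2^2=2\norm{u-E_C(u)}_2^2.
\end{equation}
Let $G_\ell$ act on $L^2(\langle N,e_C\rangle,\Tr)$ by conjugation through $\rho_\ell$, and apply \eqref{eq:selberg} to $\xi=e_C$.
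The invariant vector $\xi_0$ commutes with $\rho_\ell(G_\ell)$, and hence with all of $\M_\ell$.
Therefore
$$\norm{we_Cw^*-e_C}_{2,\Tr}\leq2\norm{e_C-\xi_0}_{2,\Tr}\leq2\kappa\max_{i=1,2}\norm{\rho_\ell(g_i)e_C\rho_\ell(g_i)^*-e_C}_{2,\Tr},$$
and \eqref{eq:jones} turns this into the stated inequality.
\end{proof}

\begin{thm}
\label{thm:expander}
Every ultraproduct $\cN$ of $\II$ factors contains a copy $A$ of $L(\F_2)$ with the following property.
Each separable embeddable algebra has a copy $B\subseteq\cN$ which is free from $A$ and is contained in every internal subalgebra containing $A$.
If $B\neq\C$, the pair $A,B$ has no $1$-lift.
\end{thm}

\begin{proof}
Let $\ell_k$ be the $k$-th odd prime, choose a unital copy of $\M_{\ell_k}$ in $N_k$, and put $\cQ=\prod_\omega\M_{\ell_k}\subseteq\cN$.
Since $\Gamma$ is torsion-free, a non-trivial $g\in\Gamma$ is not scalar, and it remains non-scalar modulo $\ell_k$ for large $k$.
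It then fixes at most two points of the projective line, so $|\tau(\rho_{\ell_k}(g))|\leq1/\ell_k$.
The unitaries $(\rho_{\ell_k}(g_1))_\omega$ and $(\rho_{\ell_k}(g_2))_\omega$ are thus free Haar unitaries, and generate a copy $A\subseteq\cQ$ of $L(\F_2)$.

If $\cC=\prod_\omega C_k$ contains $A$, the right side of the inequality in Lemma~\ref{lem:expander}, applied to $C_k\subseteq N_k$, tends to zero along $\omega$.
Every unitary in $\cQ$ has unitary representatives, so $\cQ\subseteq\cC$.
As explained in Section~\ref{sec:prelim}, each separable embeddable algebra has a copy $B\subseteq\cQ$ which is free from $A$.
Then $B\subseteq\cC$, and an algebra other than $\C$ is not orthogonal to itself.
\end{proof}

In particular, $\cN$ always contains three free Haar unitaries $u,v,w$ which have no unitary representatives with $W^*(u_k,v_k)$ orthogonal to $W^*(w_k)$ for every $k$.
So the lifting of orthogonality for two unitaries already breaks down when a third is added.

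\begin{rem}
If the $N_k$ are separable and embeddable, as when $\cN$ is an ultrapower of $R$ or of a free group factor, then every separable subalgebra of $\cN$ is embeddable.
Theorems~\ref{thm:main} and~\ref{thm:free} then cover all pairs of non-trivial separable algebras which occur in $\cN$.
Our construction begins with a matrix model, however, and we do not know whether an algebra which is not embeddable must also fail the lifting property in some ultraproduct.
\end{rem}

\end{document}
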